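\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title{Finite-Time Blow-Up for Calder\'on--Zygmund Perturbations\\ of the 2d Euler Equations in the Half-Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct smooth, compactly supported solutions of
\[\partial_t\omega+u\cdot\nabla\omega=R\omega\]
in the half-plane whose vorticity becomes unbounded in finite time. Here $u$ is given by the usual Biot--Savart law, and $R$ is an arbitrarily small linear operator of order zero. In our first theorem, $R$ is a time-dependent Calder\'on--Zygmund operator whose norm tends to zero at the blow-up time. In the second, $R$ is a fixed operator obeying the same Lebesgue, Sobolev, H\"older and $L^\infty\to BMO$ bounds as a Riesz transform. Global regularity for 2d Euler is therefore not stable under linear perturbations of order zero. The operators are built for the purpose, and the case where $R$ is itself a Riesz transform remains open.
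\end{abstract}

\section{Introduction}

An ideal fluid in a planar domain obeys the Euler equations. In terms of the vorticity they read
\begin{equation}\label{Euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp(-\Delta)^{-1}\omega,
\end{equation}
where $\Delta$ is the Dirichlet Laplacian. Smooth solutions are global because $|\omega|_{L^\infty}$ is conserved \cite{Wo,Y}. The argument has no room to spare, since the vorticity gradient can grow double exponentially \cite{KS,Zl,CZ}.

In many models the vorticity is also forced by a linear term of order zero:
\begin{equation}\label{ER}
\partial_t\omega+u\cdot\nabla\omega=R\omega,\qquad u=\nabla^\perp(-\Delta)^{-1}\omega .
\end{equation}
Friction acting on one velocity component gives a second order Riesz transform. Resistive magnetohydrodynamics gives, up to better terms, Riesz transforms with time-dependent coefficients; see \cite{Zh}. The $L^p$ norms of $\omega$ stay finite for $1<p<\infty$, but there is no maximum principle. The basic question is whether smooth solutions of \eqref{ER} are still global.

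P. Constantin and V. Vicol \cite{CV} raised this question and answered it positively in the presence of weak dissipation. T. Elgindi and N. Masmoudi \cite{EM} proved mild ill-posedness in $L^\infty$. T. Elgindi and K. Shikh Khalil \cite{ESK} proved strong ill-posedness for second order Riesz transforms, and their method was extended in \cite{BHI,SK}. They also found that transport weakens the growth caused by $R$, and took this as a hint of global regularity, which they describe as a major open problem. These ill-posedness results concern critical norms. We know of no published example of a smooth solution of \eqref{ER} that blows up, for any operator of order zero. We give such examples in the half-plane $\HH=\RR\times(0,\infty)$.

\subsection{Statement of the main results}

Fix an integer $k\ge1$. We say that a linear operator $R$ is \emph{of order zero with constant $A$} if, for all $0\le j\le k$, $1<p<\infty$ and $0<\gamma<1$,
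\begin{equation}\label{order0}
|Rg|_{W^{j,p}}\le \frac{Ap^2}{p-1}|g|_{W^{j,p}},\qquad
|Rg|_{C^{j,\gamma}}\le\frac{A}{\gamma(1-\gamma)}|g|_{C^{j,\gamma}},\qquad
|Rg|_{BMO}\le A|g|_{L^\infty}.
\end{equation}
We say that $R$ is \emph{Calder\'on--Zygmund with constant $A$} if, in addition, its kernel satisfies
\begin{equation}\label{kernel}
|\nabla_x^i\nabla_y^jK(x,y)|\le A|x-y|^{-2-i-j},\qquad 0\le i,j\le k .
\end{equation}
These are the standard bounds for $\partial_{ij}\Delta^{-1}$ (the H\"older bound for localized $g$).

\begin{theorem}\label{T1}
For any $k\ge1$ and $\varepsilon>0$ there exist $T>0$, $\omega_0\in C_c^\infty(\overline\HH)$, and Calder\'on--Zygmund operators $R(t)$, $0\le t<T$, with the following properties. The operators depend smoothly on $t$ and have constant at most $\min\{\varepsilon,C(T-t)\}$. The unique smooth solution of \eqref{ER} with data $\omega_0$ exists on $[0,T)$ and satisfies
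\begin{equation}\label{rate}
\frac{c}{T-t}\le|\omega(t)|_{L^\infty}\le\frac{C}{T-t},\qquad 0\le t<T,
\end{equation}
for some constants $c,C>0$.
\end{theorem}

If we give up \eqref{kernel}, the operator can be taken independent of time.

\begin{theorem}\label{T2}
For any $k\ge1$ and $\varepsilon>0$ there exist $T>0$, $\omega_0\in C_c^\infty(\overline\HH)$, and a time-independent operator $R$ of order zero with constant $\varepsilon$, such that the unique smooth solution of \eqref{ER} with data $\omega_0$ exists on $[0,T)$ and satisfies \eqref{rate}. The operator is compact on $W^{j,p}$ and $C^{j,\gamma}$ for $j\le k$, and its kernel is smooth away from the point $x=y=0$.
\end{theorem}

\begin{remark}
We do not settle the problem of \cite{CV,ESK} for the Riesz transforms themselves, in $\RR^2$ or in $\HH$. Our operators are designed, and the boundary is essential to the construction. The theorems show that a proof of global regularity that applies in $\HH$ cannot rest on \eqref{order0} alone, nor on \eqref{order0} and \eqref{kernel} if it allows time dependence. It must use something further, such as the particular form of the kernel.
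\end{remark}

\begin{remark}
The solutions have finite energy, and $|\omega|_{L^p}$ stays bounded for $1<p<\infty$. Replacing $\omega(t)$ and $R(t)$ by $\mu\omega(\mu t)$ and $\mu R(\mu t)$ makes the data as small as we like in any given Sobolev norm.
\end{remark}

\begin{remark}
The results are sharp in two respects. If $BMO$ is replaced by $L^\infty$ in \eqref{order0}, then the vorticity stays bounded and smooth solutions are global. Also, the rate in \eqref{rate} is the slowest possible, up to the constant. Indeed, with $Y=\log(e+|\omega|_{C^{1/2}})$, the usual logarithmic inequalities give $Y'\le C(1+|\omega|_{L^\infty})Y$ and $\frac{d}{dt}\log(1+|\omega|_{L^\infty})\le CY$. If $(T-t)|\omega|_{L^\infty}$ were small, then $Y$ would be integrable and $\omega$ would stay bounded.
\end{remark}

\subsection{Comparison with the Riesz transform problem and the effect of transport}

In the model of \cite{ESK} the forcing is radial to leading order. The vorticity it creates therefore produces no strain, and transport only depletes the growth. In our construction, transport turns the created vorticity into strain. Suppose that the hyperbolic flow of A. Kiselev and V. \v{S}ver\'ak \cite{KS} is present at the origin. Let $R$ deposit a thin layer along the wall, odd in $x_1$, whose height is a slowly varying function of $\log x_2$. Such a layer can be very large in $L^\infty$ and very small in $BMO$. The flow pushes its two halves together into a large jump across the vertical axis, and this jump drives a faster flow at a smaller scale. That a hyperbolic flow can inflate the $BMO$ norm was shown in \cite{SK}.

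The idea of designing an operator in order to exhibit a barrier to regularity proofs is due to T. Tao \cite{Ta1,Ta2}. He modifies the nonlinearity of three-dimensional equations, whereas we keep the Euler nonlinearity exactly. The organization in stages, each living in the almost linear flow of the previous ones, follows the layer constructions of D. C\'ordoba, L. Mart\'inez-Zoroa and F. Zheng \cite{CM,CMZ}. Our leading order model is a relative of the hyperbolic model of A. Kiselev and C. Tan \cite{KT}, and of the model in \cite{E}.

\subsection{A short discussion of the proof}

We use the coordinates $z_i=-\log x_i$. If $\omega$ varies slowly in $z$, then particles move along the lines $z_1+z_2=\mathrm{const}$, at a speed given by an integral of $\omega$ along the diagonal. Stage $n$ of the construction lasts a time of order $\tau_n=2^{-n}$ and takes place at $|z|\approx N_n=100^n$. In it we create a layer of size $\tau_n^{-1}$, using a force of size $\tau_n^{-2}$ whose $BMO$ norm is only of order $\tau_n^{-2}N_n^{-1}$.

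The difficulty is to produce this force from $\omega$. An operator that preserves smoothness can create fine structure only out of structure that is at least as fine. The flow supplies such structure along the vertical axis, where $\omega$ is nearly a jump. In Theorem \ref{T2} the operator measures the jump there and acts along the wall. A Calder\'on--Zygmund operator cannot do this, because at high frequency it acts locally.

For Theorem \ref{T1} we therefore make the fluid carry the information. While the flow compresses toward the axis, $R$ uses the jump to imprint a small ripple next to it. The flow then reverses and lays the ripple along the wall, where $R$ uses it to create the next layer. The reversal is driven by the previous layer, and it comes from a special solution of the leading order model. That solution ends in a stationary pattern, which keeps errors from accumulating over the stages.

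\subsection{Organization}

Section \ref{S2} derives the leading order model, and Section \ref{S3} constructs the reversing solution. Section \ref{S4} contains the elliptic estimate and Section \ref{S5} the operator bounds. In Section \ref{S6} we compare a forced Euler flow with the model. The theorems are proved in Section \ref{S7}.

\subsection{Notation}

We write $u=(-\partial_2\psi,\partial_1\psi)$, where $-\Delta\psi=\omega$ and $\psi=0$ on $\partial\HH$. Thus $\omega$ is minus the curl of $u$; since $R$ is linear, this sign is immaterial. All vorticities and forces are odd in $x_1$, and we specify them for $x_1>0$. There we set
\[
z=(-\log x_1,-\log x_2),\qquad m=\min(z_1,z_2),\qquad \sigma=\tfrac12(z_1+z_2),\qquad d(\rho,t)=\omega(t)|_{z=(\rho,\rho)} .
\]
We call $\sigma$ the \emph{level}. A point is \emph{flat} if $z_1<z_2$ and \emph{tall} if $z_1>z_2$. Particles move by
\[\dot z=Z:=(\partial_2\psi/x_1,\,-\partial_1\psi/x_2).\]
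H\"older norms of $\nabla_z\omega$ and $\nabla_zZ$ are taken in the variable $z$.

Put $N_n=100^n$ and $\tau_n=2^{-n}$ for $n\ge n_0$, where $n_0$ will be large. Stage $n$ is a time interval $[t_n,t_{n+1}]$. By \emph{stage $n$ units} we mean the variables
\[\zeta=z/N_n,\qquad s=(t-t_n)/\tau_n .\]
In these units $m$ and $\sigma$ are computed from $\zeta$. Constants may depend on $k$ and on fixed profiles, but not on $n$ or $n_0$. The symbol $o(1)$ refers to $n_0\to\infty$.

We fix $\varphi\in C_c^\infty(\frac12,2)$ with $\sum_{\ell\in2^{\mathbb Z}}\varphi(y/\ell)=1$ for $y>0$. We also fix $\eta\in C_c^\infty(-1,1)$ with $\sum_{i\in\mathbb Z}\eta(y-i)=1$, so that $\int\eta=1$.

We use the classical fact that \eqref{Euler} in $\HH$, with smooth compactly supported data and force, has a global smooth solution. The same holds for \eqref{ER} when $R$ has finite rank and a smooth compactly supported kernel, since $R$ is then smoothing and bounded on $L^\infty$.

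\section{Leading Order Model}\label{S2}

We will see in Lemma \ref{Lell} that $Z\approx\frac2\pi(1,-1)\int_{-\infty}^md(\rho)\,d\rho$ for slowly varying vorticity. Write $\omega\approx\frac{\pi}{2\tau_n}\Omega(\zeta,s)$ in stage $n$ units, and suppose that the earlier stages contribute a constant speed $\nu$. This leads to the model
\begin{equation}\label{model}
\partial_s\Omega+\lambda(m,s)(\partial_{\zeta_1}-\partial_{\zeta_2})\Omega=0,\qquad
\lambda(\rho,s)=\nu+\int_{-\infty}^\rho\Omega(\rho',\rho',s)\,d\rho' .
\end{equation}
We take $\nu=10^{-3}$. The unit of speed $N_n/\tau_n$ is multiplied by $200$ from one stage to the next. A stage should therefore leave behind the speed $200\nu$.

We look for a solution with prescribed values on the diagonal. Fix nonnegative functions $\chi_A\in C_c^\infty(1,1.01)$ and $\chi_B\in C_c^\infty(1.01,1.02)$, each of integral one. Choose smooth $\alpha,\beta\ge0$ on $\RR$ such that, with $D(s)=\int_0^s(\nu+\alpha-\beta)$:
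\begin{itemize}
\item[(M1)] $\alpha=\beta=0$ for $s\le0.2$, $\ \beta=100$ for $s\ge0.25$, and $\alpha=100+199\nu$ for $s\ge0.9$;
\item[(M2)] $\alpha\ge\beta$ on $[0,0.6]$, $\ \alpha\ge\beta+1$ on $[0.3,0.4]$, and $\alpha=\beta$ on $[0.5,0.6]$;
\item[(M3)] $D(0.5)=170$, $\ D(1)=160$, and $159\le D\le171$ on $[0.5,1]$.
\end{itemize}
This is possible because $D'$ may be as small as $\nu-100$ on $(0.6,0.9)$. Define
\[
h(\rho,s)=\alpha(s)\chi_A(\rho)-\beta(s)\chi_B(\rho),\qquad \lambda(\rho,s)=\nu+\int_{-\infty}^\rho h(\rho',s)\,d\rho' .
\]
Then
\begin{equation}\label{lam}
\lambda=\nu\ \text{ if }\rho\le1,\qquad \lambda\ge\nu\ \text{ if }\rho\le1.01\text{ or }s\le0.6,\qquad \lambda=D'\ \text{ if }\rho\ge1.02 .
\end{equation}
So particles with $m\ge1.02$ advance by $170$, pause, and retreat by $10$. For $s\ge0.9$ they move at speed $200\nu$. Note that $D\ge0$, and that $D(s')\ge D(s)-12$ for $0\le s\le s'\le1$.

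\section{Leading Order Model Estimate}\label{S3}

\begin{proposition}\label{Pmodel}
There exist $c>0$ and a Lipschitz solution $\Omega$ of \eqref{model} on $0\le s\le2$, with $\Omega(\rho,\rho,s)=h(\rho,s)$, such that:
\begin{itemize}
\item[(i)] For $s\le0.1$, $\Omega$ is smooth and supported in $\{\zeta_1\ge0.98,\ 1\le\sigma\le1.02,\ \zeta_2-\zeta_1\ge0.2\nu\}$.
\item[(ii)] For $s\ge0.95$ and $|\zeta_1-\zeta_2|\le c$, we have $\Omega=h(\sigma,1)$.
\end{itemize}
\end{proposition}

\begin{proof}
The field $\lambda(m,s)(1,-1)$ is Lipschitz, and its flow preserves levels. For flat $\zeta$, let $s_*(\zeta)\in(0,\infty]$ be the first time at which the trajectory starting from $\zeta$ meets the diagonal. Let $\kappa_*$ be smooth, equal to $0$ below $0.985$ and to $1$ above $0.99$. Define
\[
\Omega_0(\zeta)=\kappa_*(\zeta_1)\big[\alpha(s_*)\chi_A(\sigma)-\beta(s_*)\chi_B(\sigma)\big]
\]
at flat points, and $\Omega_0=0$ elsewhere. Let $\Omega$ be the transport of $\Omega_0$ by the flow.

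Until time $s_*$, the coordinate $\zeta_1$ solves the smooth equation $\dot\zeta_1=\lambda(\zeta_1,s)$, and $s_*$ is the first time at which $\zeta_1=\sigma$. By \eqref{lam} and the implicit function theorem, $s_*$ is smooth where $\sigma<1.01$ and where $s_*<0.6$. On the open set $\{s_*>0.25\}$, $\beta(s_*)$ is constant. By (M1), $\Omega_0=0$ where $\zeta_2-\zeta_1\le0.4\nu$. Hence $\Omega_0\in C_c^\infty$. For $s\le0.2$ the flow is a translation at speed $\nu$, which gives (i).

We now consider a particle that is within a small distance $c$ of the diagonal at some time $s\le2$. If its level is at least $1$, then it started with $\zeta_1\ge0.99$, since the speed is $\nu$ for $m\le1$. So the factor $\kappa_*$ equals one on it.

Suppose that its level lies in $\operatorname{supp}\chi_A$. Its speed is always at least $\nu$, so it crosses the diagonal at most once. If it is on the diagonal at time $s>0$, then $s_*=s$ and $\Omega=h$. If it is within $c$ of the diagonal at a time $s\ge0.95$, then $s_*\ge0.9$ and $\Omega=h(\sigma,1)$.

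Suppose that its level lies in $\operatorname{supp}\chi_B$. Until time $0.6$ all speeds are positive, so again $\Omega=h$ on the diagonal for $s\le0.6$. Now assume that the particle is not flat at time $0.3$. By (M2), during $[0.3,0.4]$ its speed is at least $1$ for as long as $\zeta_2\ge1.01$. It therefore has $\zeta_2\le1.01$ at time $0.4$, and by \eqref{lam} at all later times. It then stays a fixed distance away from the diagonal. So a particle within $c$ of the diagonal at a time $s\ge0.6$ has $s_*>0.3$, and carries the value $-100\chi_B(\sigma)$.

At all other levels $\Omega=h=0$. This proves (ii) and the identity $\Omega(\rho,\rho,s)=h(\rho,s)$, which shows that $\Omega$ solves \eqref{model}.
\end{proof}

\section{Elliptic Estimate}\label{S4}

The next lemma is a version of the Key Lemma of \cite{KS}; see also \cite{Zl,EJ}. For merely bounded vorticity, that lemma loses a factor $|z_1-z_2|$ near the axes, which we cannot afford. Regularity in $z$ removes the loss through a partial Schauder estimate, in the spirit of \cite{DK}.

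\begin{lemma}\label{Lell}
Let $\omega\in C_c^\infty(\overline\HH)$ be odd in $x_1$ and supported in $[-1,1]\times[0,1]$, with $|\nabla_z\omega|_{C^{1/2}}\le1$. Then at every point $z$,
\begin{align}
|Z_1+Z_2|+|\nabla_zZ|_{C^{1/2}(B(z,1))}&\le C(1+|d(m)|),\label{ell1}\\
\Big|Z-\frac2\pi(1,-1)\int_{-\infty}^md(\rho)\,d\rho\Big|&\le C(1+m_+).\label{ell2}
\end{align}
\end{lemma}

\begin{proof}
The function $\psi$ solves the Dirichlet problem in the quadrant, which is symmetric in the two variables. We may thus assume that $x_1\le x_2$ at the given point. After a dilation, which translates $z$, we may assume that $x_2=1$ there. With $M=1+|d(m)|$ we then have
\[|\omega(y)|\le M+|\log y_1|+|\log y_2| .\]
For $|x|\le100$ and $|y|\ge200$, the Green function of the quadrant equals $\frac4\pi x_1x_2y_1y_2|y|^{-4}+O(|y|^{-3})$. Its singularities are logarithmic. Hence
\[
\phi:=\psi-\Lambda x_1x_2=O(M)\ \text{ for }|x|\le100,\qquad
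\Lambda=\frac4\pi\int_{y_1,y_2>0,\ |y|>1}\frac{y_1y_2}{|y|^4}\,\omega(y)\,dy .
\]

Extend $\phi$ and $\omega$ oddly in $x_1$ to $U=\{|x_1|<50,\ \frac1{50}<x_2<50\}$. There $|\omega|_{L^4}\le CM$. The function $F=\partial_2\omega$ is bounded, and it is $\frac12$-H\"older in $x_2$ uniformly in $x_1$. After a smooth cutoff of $F$, the Littlewood--Paley piece of $\partial_2F$ at frequency $2^j$ is $O(2^{j/2})$. This is because the convolution kernel that produces it from $F$ has integral zero on each vertical line. Thus $\partial_2F\in B^{-1/2}_{\infty,\infty}$ locally. We apply interior regularity in turn to
\[-\Delta\phi=\omega,\qquad-\Delta\partial_2\phi=F,\qquad-\Delta\partial_2^2\phi=\partial_2F .\]
It follows that $\phi$, $\partial_2\phi$ and $\partial_2^2\phi$ are $O(M)$ in $C^{1,1/2}_{loc}(U)$. They vanish on $x_1=0$, so $\partial_2\phi/x_1$ and $\partial_2^2\phi/x_1$ are $O(M)$ in $C^{1/2}_{loc}(U)$.

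We have $Z=\Lambda(1,-1)+(\partial_2\phi/x_1,-\partial_1\phi/x_2)$. Up to sign, the four entries of $\nabla_zZ$ are
\[
\partial_{12}\phi-\frac{\partial_2\phi}{x_1},\qquad x_2\frac{\partial_2^2\phi}{x_1},\qquad
\frac{x_1(\omega+\partial_2^2\phi)}{x_2},\qquad\partial_{12}\phi-\frac{\partial_1\phi}{x_2}.
\]
On $B(z,1)$ the map $z\mapsto x$ is Lipschitz, and both $x_1\omega$ and its $z$-gradient are $O(M)$. This proves \eqref{ell1}, and also $Z=\Lambda(1,-1)+O(M)$.

Finally, in the original variables,
\[
\Lambda=\frac2\pi\int_{-1}^m\int_0^{\pi/2}\omega(e^{-\rho}\cos\vartheta,e^{-\rho}\sin\vartheta)\sin2\vartheta\,d\vartheta\,d\rho
\]
for $m\ge-1$, and $\Lambda=0$ otherwise. The vorticity in this integral differs from $d(\rho)$ by at most $|\log\cos\vartheta|+|\log\sin\vartheta|$. Since $M\le C(1+m_+)$, we obtain \eqref{ell2}.
\end{proof}

We define the \emph{exposure} of a trajectory on a time interval to be $\int(1+|d(m(z(t)),t)|)\,dt$.

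\begin{lemma}\label{Ltr}
Suppose that the hypotheses of Lemma \ref{Lell} hold on $[t',t'']$.
\begin{itemize}
\item[(i)] Along a trajectory of exposure at most $A$, the level $\sigma(z)$ changes by at most $CA$.
\item[(ii)] Let $F$ be transported by the flow. If every trajectory starting from $\operatorname{supp}\nabla_zF(t')$ has exposure at most $A$, then $|\nabla_zF(t'')|_{C^{1/2}}\le C_A|\nabla_zF(t')|_{C^{1/2}}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{ell1}. For (ii), let $z$ be the endpoint of one of these trajectories. By \eqref{ell1} and Gronwall's inequality, trajectories ending in $B(z,e^{-CA})$ stay within distance one of it. On this ball, the backward flow $\Phi$ satisfies $|\nabla\Phi|_{C^{1/2}}\le C_A$. This bounds $\nabla_zF(t'')$ on its support. It also bounds the H\"older quotients for pairs at distance less than $e^{-CA}$ with one point in the support. The supremum bound handles all other pairs.
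\end{proof}

\section{Operator Estimates}\label{S5}

A \emph{box} of scale $\ell\in2^{-\mathbb N}$ is the part $Q$ in $\overline\HH$ of a square of side $10\ell$ centered at $(i\ell,0)$, $i\in\mathbb Z$, or at $(0,i\ell)$, $i\ge1$. A \emph{bump of size $\epsilon$} on $Q$ is a smooth function $b$ supported in $Q$, with $|\nabla^jb|\le\epsilon\ell^{-j}$ for $j\le k+1$. It need not have mean zero or vanish on the wall. In the sums below, each box occurs a bounded number of times.

\begin{lemma}\label{Lop}
Let $b_Q$ be bumps of size $\epsilon$ on finitely many boxes. Then $|\sum b_Q|_{BMO}\le C\epsilon$. Suppose also that $\ell^2e_Q$ is a bump of size $C$ on $Q$, orthogonal to polynomials of degree at most $k$. Then
\[Rg=\sum_Q\langle g,e_Q\rangle\,b_Q\]
is Calder\'on--Zygmund with constant $C\epsilon$.
\end{lemma}

\begin{proof}
Let $S\subset\overline\HH$ be a square of side $L$. The bumps of a scale $\ell\ge L$ together oscillate by at most $C\epsilon L/\ell$ on $S$. Those of a scale $\ell<L$ lie within $C\ell$ of the axes, so their total $L^1(S)$ norm is at most $C\epsilon L\ell$. Summing over $\ell$ gives the first claim, and with it the third bound in \eqref{order0}.

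Only scales $\ell\ge c|x-y|$ contribute to $K(x,y)$, with a bounded number of boxes for each scale. This gives \eqref{kernel}.

By the moment condition, $|\langle g,e_Q\rangle|\le C\ell^{j+\gamma}|g|_{C^{j,\gamma}}$. So the part of $Rg$ of scale $\ell$ has derivatives of order $i\le j+1$ bounded by $C\epsilon\ell^{j+\gamma-i}|g|_{C^{j,\gamma}}$. Summing gives the H\"older bound.

The Poincar\'e inequality gives $|\langle g,e_Q\rangle|\le C\ell^j|Q|^{-1}\int_Q|\nabla^jg|$. The points of $Q$ whose distance from its axis lies between $\ell$ and $2\ell$ form a set of measure at least $c|Q|$. These sets have bounded overlap. Hence, for $G\ge0$ and with $\mathcal M$ the maximal function,
\[
\int|\nabla^jRg|\,G\le C\epsilon\sum_Q\frac1{|Q|}\int_Q|\nabla^jg|\int_QG\le C\epsilon\int\mathcal M(\nabla^jg)\,\mathcal MG .
\]
Since $|\mathcal M|_{L^p\to L^p}\le Cp/(p-1)$, the Sobolev bound follows.
\end{proof}

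The next lemma explains why a large layer along the wall is cheap. It assumes no bound on $F$ itself.

\begin{lemma}\label{Lwall}
Let $F$ be smooth and compactly supported in $\{0<100x_2<x_1<1\}$, with $|\nabla_z^jF|\le\epsilon$ for $1\le j\le k+2$. Then $F$ is a finite sum of bumps of size $C\epsilon$ on boxes centered at points $(i\ell,0)$. A box occurs only if $\operatorname{supp}F$ meets $\{|x_1-i\ell|<\ell,\ \ell/2<x_2<2\ell\}$.
\end{lemma}

\begin{proof}
Take
\[b_Q(x)=-\eta(x_1/\ell-i)\int_{x_2}^\infty\partial_2F(x_1,y)\,\varphi(y/\ell)\,dy .\]
These functions sum to $F$. On the support of the integrand we have $x_1\ge y\approx\ell$, so $|\nabla_x^j\partial_2F|\le C\epsilon\ell^{-1-j}$ there.
\end{proof}

\section{Remainder Estimate}\label{S6}

In this section we solve the Euler equations with an explicit force and show that the solution follows the model at every stage. Put $T=2\tau_{n_0}$ and $t_n=T-2\tau_n$. Stage $n$ is then $0\le s\le1$, and the time $T$ corresponds to $s=2$.

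\medskip\noindent\textbf{The data.} Fix smooth functions $\kappa,\kappa_1$ with values in $[0,1]$. We take $\kappa=0$ below $0.01$ and $\kappa=1$ above $0.02$, and $\kappa_1=1$ below $0$ and $\kappa_1=0$ above $1$. Fix $0\le\chi_0\in C_c^\infty(0.04,0.05)$ of integral one, and $\chi_1\in C_c^\infty((0.93,1.12)^2)$ equal to one on $[0.95,1.1]^2$. In stage $n_0$ units, $\omega_0$ is the sum of
\begin{equation}\label{data}
\begin{gathered}
q(0)=\kappa(\zeta_1)\kappa(\zeta_2)\,\kappa_1\Big(\frac{\zeta_1-1.5}{\tau_{n_0}}\Big),\qquad
w_{n_0-1}(0)=\frac{\pi\nu}{2\tau_{n_0}}\chi_0(\sigma)\kappa(\zeta_1)\kappa(\zeta_2),\\
v_{n_0}(0)=\tau_{n_0}^2\cos(z_1+z_2)\,\chi_1(\zeta).
\end{gathered}
\end{equation}
It vanishes near the vertical axis and is independent of $x_2$ near the wall, so $\omega_0\in C_c^\infty(\overline\HH)$.

\medskip\noindent\textbf{The force.} Fix $0\le\theta\in C_c^\infty(0,0.1)$ of integral one. Fix $\chi_2\in C_c^\infty((103,122)\times(83,102))$ equal to one on $[104,121]\times[84,101]$. In stage $n$ units, let
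\[
f_n=\frac{\pi}{2\tau_n^2}\,\theta(s)\,\Omega(\zeta,s),\qquad
g_n=\frac{\tau_{n+1}^2}{\tau_n}\,\theta(s-0.5)\cos(z_1+z_2)\,\chi_2(\zeta).
\]
The force $f_n$ is supported at flat points, and $g_n$ at tall points. Let $\omega$ be the smooth solution on $[0,T)$ of
\begin{equation}\label{forced}
\partial_t\omega+u\cdot\nabla\omega=\sum_{n\ge n_0}(f_n+g_n).
\end{equation}
Let $q$, $w_{n_0-1}$ and $v_{n_0}$ be transported by $u$. Let $w_n$ and $v_{n+1}$ solve the transport equation with zero data and with forces $f_n$ and $g_n$, respectively. Then
\[\omega=q+\sum w_n+\sum v_n,\qquad 0\le q\le1,\qquad |v_n|\le C\tau_n^2 .\]
We call $w_n$ the layers and $v_n$ the ripples. The model predicts the diagonal values
\[
\bar d(\rho,t)=\frac{\pi\nu}{2\tau_{n_0}}\chi_0\Big(\frac\rho{N_{n_0}}\Big)+\sum_{n\ge n_0}\frac{\pi}{2\tau_n}\,h\Big(\frac{\rho}{N_n},\frac{t-t_n}{\tau_n}\Big).
\]

\begin{proposition}\label{Prem}
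If $n_0$ is large, then $\omega$ satisfies the hypotheses of Lemma \ref{Lell} on $[0,T)$. Moreover, $|d-\bar d|\le C$ and $|\nabla_zw_n|\le C\tau_n^{-1}N_n^{-1}$.
\end{proposition}

\begin{proof}
Let $I_n=[0.99N_n,1.03N_n]$. We use a continuity argument. Assume that on $[0,t']$ the hypotheses of Lemma \ref{Lell} hold, and that
\begin{equation}\label{boot}
|d-\bar d|\le\tau_n^{-1/2}\ \text{ if }\rho\in I_n\text{ and }t_n\le t<t_{n+1},\qquad |d-\bar d|\le3\ \text{ otherwise}.
\end{equation}
This is true initially. We will improve all these bounds, and we will show that $|d-\bar d|\le2$ on $I_n$ already for $s\ge0.95$. All times below are at most $t'$.

\medskip\noindent\textbf{Step 1: the velocity.} By (M1), for $t\ge t_n$ the terms of $\frac2\pi\bar d$ that precede the $n$th have total integral $\nu N_n/\tau_n$. They are supported in $\rho\le0.06N_n$. The terms after the $n$th are supported in $\rho\ge99N_n$ and vanish for $t\le t_{n+1}$. So \eqref{ell2} gives, in stage $n$ units and for $s\ge0$,
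\begin{equation}\label{vel}
\dot\zeta=\lambda(m,s)(1,-1)+O(\tau_n^{1/2}m)\qquad\text{if } m\ge0.1,\text{ and either }s\le1\text{ or }m\le90 .
\end{equation}
Let $E_n(s)=\sup_{I_n}|d-\bar d|$. For $0.1\le m\le2$, the error in \eqref{vel} is in fact $O(\tau_n(1+E_n(s)))$. We record three consequences of \eqref{boot} and \eqref{vel}.
\begin{itemize}
\item[(a)] After time $t_n$, in stage $n$ units, $m$ cannot cross a subinterval of $[0.1,1]$ of length $0.01$. Indeed, the speed there is $\nu+o(1)$ and $s<2$.
\item[(b)] In stage $n_0$ units, $m$ cannot cross a subinterval of $[0,0.03]$ of length $0.005$. Indeed, the speed there is $O(\tau_{n_0})$. In particular, the support of $\omega$ stays well inside the set required in Lemma \ref{Lell}, apart from touching the wall.
\item[(c)] Every trajectory has exposure at most $C$ during a single stage. It also has exposure at most $C$ on any time interval after $t_{n-1}$ on which $m(z)\le90N_n$. Indeed, $|d(\rho,t)|\le C/\tau_n$ if $t\le t_{n+1}$ or $\rho\le90N_n$.
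\end{itemize}

\noindent\textbf{Step 2: the supports.} Since $m\le\sigma$, (c) and Lemma \ref{Ltr}(i) show that the particles carrying $w_n$ or $v_n$ have total exposure at most $C$ from the time they are forced. Their level $\sigma(z)$ changes by $O(1)$. Thus, in stage $n$ units, $w_n$ is supported at levels in $(0.99,1.03)$ and $v_n$ at levels in $(0.92,1.13)$. In the same way, $w_{n_0-1}$ is supported at levels in $(0.03,0.06)$ in stage $n_0$ units.

\medskip\noindent\textbf{Step 3: the diagonal.} The terms $q$ and $v_n$ contribute at most $1+o(1)$ to $d$. By (b), a particle on the diagonal at a level in $(0.03N_{n_0},0.06N_{n_0})$ started where $\kappa(\zeta_1)\kappa(\zeta_2)=1$. So on the diagonal, $w_{n_0-1}$ equals the first term of $\bar d$ up to $O(\tau_{n_0}^{-1}N_{n_0}^{-1})$. It remains to consider $w_n$ on $I_n$ for $t\ge t_n$.

We use stage $n$ units. Let $\zeta(\cdot)$ be the true trajectory and $\bar\zeta(\cdot)$ the model trajectory that pass through $(\rho,\rho)$ at time $s$, where $0.99\le\rho\le1.03$. By (a) and (c), the true one has $m\ge0.9$ and level $\rho+O(1/N_n)$ on $[0,s]$. Step 1 and Gronwall's inequality give
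\[|\zeta-\bar\zeta|\le C\tau_n\int_0^s(1+E_n)\qquad\text{on }[0,s].\]
At the endpoint we have
\begin{equation}\label{Duh}
w_n=\frac{\pi}{2\tau_n}\int_0^s\theta(s')\,\Omega(\zeta(s'),s')\,ds' .
\end{equation}
Now $\Omega$ is Lipschitz, and $\Omega(\bar\zeta(s'),s')=h(\rho,s)$, which vanishes if $s\le0.2$. Therefore
\[E_n(s)\le2+C\int_0^s(1+E_n),\]
and so $E_n\le C$.

This constant would compound from stage to stage, so we improve it for $s\ge0.95$. For each $s'\le s$, the model trajectory that passes through $\zeta(s')$ at time $s'$ is within $C\tau_n$ of $(\rho,\rho)$ at time $s$. By Proposition \ref{Pmodel}(ii),
\[\Omega(\zeta(s'),s')=h(\sigma(\zeta(s')),1)=h(\rho,s)+O(1/N_n).\]
Inserting this in \eqref{Duh} gives $E_n(s)\le2$. We have thus improved \eqref{boot}.

\medskip\noindent\textbf{Step 4: the set where $q=1$.} We claim that, in stage $n$ units,
\begin{equation}\label{plateau}
q(t_n)=1\quad\text{on }\Pi=\{0.5\le\zeta_1\le1.5,\ \zeta_2\ge0.5\}.
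\end{equation}
This holds for $n=n_0$. Consider a particle with $m\ge50$ at $s=1$. By (c), its level is at least $49.9$ throughout the stage. So whenever $2\le\zeta_2\le50$ we have $m\ge2$, and $\dot\zeta_2=-D'+o(1)$. Since $D$ never drops by more than $12$, it follows that $\zeta_2\ge37$ for $0\le s\le1$. Also, $m>0.5$ at $s=0$ by (a).

If in addition $\zeta_1(0)\ge1.5$, then \eqref{vel} and $D\ge0$ give $\zeta_1(s)=(1+o(1))(\zeta_1(0)+D(s))$. Thus
\begin{equation}\label{ahead}
m(1)\ge50\ \text{ and }\ \zeta_1(0)\ge1.5\quad\Longrightarrow\quad m\ge1.4\ \text{ on }[0,1]\ \text{ and }\ \zeta_1(1)>150 .
\end{equation}
So every particle that lies in $100\,\Pi$ at $s=1$ was in $\Pi$ at $s=0$. This proves \eqref{plateau} by induction.

\medskip\noindent\textbf{Step 5: the gradient.} By Step 2, Lemma \ref{Ltr}(ii) and Duhamel's formula,
\[|\nabla_zw_n|_{C^{1/2}}\le C\tau_n^{-1}N_n^{-1},\qquad|\nabla_zv_n|_{C^{1/2}}\le C\tau_n^2 .\]
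Consider next a particle starting from $\operatorname{supp}\nabla_zq(0)$. If $m(z)\le0.5N_{n_0}$ initially, then its total exposure is at most $C$, by (a) and (c). Otherwise, let $n$ be the last index with $t_n\le t'$ and $m(z(t_n))>0.5N_n$. By (a), the same inequality holds at all earlier indices.

At each time $t_j$ with $j<n$, the particle is not in the interior of $\Pi$, by \eqref{plateau}. So it has $\zeta_1\ge1.5$. By \eqref{ahead}, $|d(m)|\le3$ along it during stage $j$. Its exposure before $t_n$ is therefore at most $4T$. Its exposure during stage $n$ is at most $C$. After $t_{n+1}$ it has $m(z)\le0.6N_{n+1}$ by (a), so the remaining exposure is at most $C$ as well. Hence $|\nabla_zq|_{C^{1/2}}\le C\tau_{n_0}^{-1}N_{n_0}^{-1}$.

Summing these bounds gives $|\nabla_z\omega|_{C^{1/2}}=o(1)$, which closes the argument.
\end{proof}

We now describe $\omega$ at the places and times at which the forces act.

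\begin{lemma}\label{Lread}
In stage $n$ units:
\begin{itemize}
\item[(i)] For $0.5\le s\le0.6$, we have $\omega=1+O(\tau_n^2)$ on $[102,123]\times[82,103]$.
\item[(ii)] For $0\le s\le0.1$, we have $\omega=1+w_n+\tau_n^2\cos(z_1+z_2)+O(\tau_n^{5/2})$ on $[0.96,1.09]^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{vel} and (M3), a particle in this set lies in $[91,114]^2\subset100\,\Pi$ at $s=1$. So $q=1$ on it. By Step 2, no layer is present at its level at that time.

(ii) A particle in this set was in $[0.95,1.1]^2\subset\Pi$ at time $t_n$, so $q=1$ on it. The only other terms present at its level are $w_n$ and $v_n$. If $n>n_0$, then by \eqref{vel} and (M3) it was in the set $\{\chi_2=1\}$ during the whole time that $g_{n-1}$ acted. From that time on (or from time zero, if $n=n_0$) it has had $m(z)\ge0.8N_n$, where $\bar d$ is still zero. Its exposure is thus $O(\tau_n)$, and $z_1+z_2$ has changed by $O(\tau_n)$. So $v_n=\tau_n^2\cos(z_1+z_2)+O(\tau_n^3)$.
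\end{proof}

\section{Main Results}\label{S7}

Uniqueness is the same in both theorems. The difference $w$ of two smooth solutions satisfies
\[\frac{d}{dt}|w|_{L^{3/2}}\le C(1+|\nabla\omega|_{L^2})|w|_{L^{3/2}},\]
by \eqref{order0} and the Hardy--Littlewood--Sobolev inequality.

The functions $1,y,\dots,y^k,\operatorname{sgn}y$ are linearly independent on $\{1<|y|<2\}$. So there is a test function $e^0$ on this set that is orthogonal to polynomials of degree at most $k$ and has $\int e^0\operatorname{sgn}y\,dy=1$. In the same way, there are $e^c,e^s\in C_c^\infty(1,2)$ that are orthogonal to these polynomials and form a dual pair to $\cos\log y$, $\sin\log y$.

\subsection{Proof of Theorem \ref{T1}}

Let $\omega$ be the solution of \eqref{forced}. During stage $n$ we have $T-t\approx\tau_n$, and Proposition \ref{Prem} gives $\sup|d|\ge c/\tau_n$. Integrating the force gives $|\omega|\le C/\tau_n$. This is \eqref{rate}. It remains to write the force as $R(t)\omega(t)$.

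\medskip\noindent\textbf{The force $g_n$.} Decompose $g_n$ into the pieces $b_Q=g_n\,\varphi(x_1/\ell)\,\eta(x_2/\ell-i)$. On the support of $g_n$ we have $x_1\ll x_2$ and $|\nabla_z^jg_n|\le C\tau_n$. So these pieces are bumps of size $C\tau_n$ on boxes centered at $(0,i\ell)$. Let
\[e_Q(y)=\ell^{-2}e^0(y_1/\ell)\,\eta(y_2/\ell-i).\]
In the $z$ variables, the part of $\operatorname{supp}e_Q$ with $y_1>0$ is within $O(1)$ of the support of $g_n$. By Lemma \ref{Lread}(i) and oddness, $\langle\omega(t),e_Q\rangle=1+O(\tau_n^2)$ for $0.5\le s\le0.6$.

\medskip\noindent\textbf{The force $f_n$.} We have $|\nabla_z^jf_n|\le C\tau_n^{-2}N_n^{-1}$ for $j\ge1$. By Proposition \ref{Pmodel}(i) and Lemma \ref{Lwall}, $f_n$ is a sum of bumps $b_Q$ of size $C\tau_n^{-2}N_n^{-1}$. Their boxes are centered at points $(i\ell,0)$ with $i\ge ce^{0.2\nu N_n}$. With $\vartheta=\log(i\ell^2)$, let
\[e_Q(y)=\ell^{-2}\eta(y_1/\ell-i)\,\big(\cos\vartheta\;e^c-\sin\vartheta\;e^s\big)(y_2/\ell).\]
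On the support of $e_Q$,
\[\cos(z_1+z_2)=\cos(\vartheta+\log(y_2/\ell))+O(1/i),\]
so the pairing of this function with $e_Q$ is $1+O(1/i)$. The function $e_Q$ annihilates constants. On its support, $w_n$ oscillates by at most $C\tau_n^{-1}N_n^{-1}\le C\tau_n^{5/2}$. Lemma \ref{Lread}(ii) therefore gives
\[\langle\omega(t),e_Q\rangle=\tau_n^2(1+o(1))\qquad\text{for }0\le s\le0.1 .\]

\medskip\noindent\textbf{The operator.} During stage $n$, define
\[R(t)g=\sum_Q\frac{\langle g,e_Q\rangle}{\langle\omega(t),e_Q\rangle}\,b_Q(t)+\text{(the mirror image terms)} .\]
The sum runs over both families, and a term is zero outside the time window of its force. The mirror image terms are obtained by reflecting $e_Q$ and $b_Q$ in the vertical axis, keeping the same denominator. Then $R(t)\omega(t)=f_n+g_n$, and $R(t)$ is smooth in $t<T$. By Lemma \ref{Lop}, $R(t)$ is Calder\'on--Zygmund with constant
\[C(\tau_n+\tau_n^{-4}N_n^{-1})\le C\tau_n\le C(T-t).\]
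This is less than $\varepsilon$ if $n_0$ is large.\qed

\subsection{Proof of Theorem \ref{T2}}

We take $\omega_0=q(0)+w_{n_0-1}(0)$ from \eqref{data}, with $\nu$ replaced by $1$. Fix $0\le\chi_3\in C_c^\infty(0.8,0.9)$ of integral one. In stage $n$ units, with $\ell_n=e^{-1.6N_n}$ and $r_n=e^{-0.2N_n}$, define
\[
F_n=\frac{199\pi}{2\tau_n^2}\,\chi_A(\sigma)\chi_3(\zeta_1),\qquad
e_n(y)=\frac{e^0(y_1/\ell_n)\,\eta(y_2/r_n-2)}{\ell_nr_n},\qquad
Rg=\sum_{n\ge n_0}\langle g,e_n\rangle F_n .
\]
As always, $F_n$ is extended oddly. Thus $R$ measures $g$ near the tall point $\zeta=(1.6,0.2)$ and creates a layer at flat points.

\medskip\noindent\textbf{Bounds for $R$.} The support of $F_n$ has area at most $e^{-1.9N_n}$, and $|\nabla_x^jF_n|\le C\tau_n^{-2}e^{1.3jN_n}$. The moment condition gives
\[
|\langle g,e_n\rangle|\le C\ell_n^{\,j}e^{1.8N_n/p}|g|_{W^{j,p}},\qquad
|\langle g,e_n\rangle|\le C\ell_n^{\,j+\gamma}|g|_{C^{j,\gamma}} .
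\]
So the $n$th term of $R$ has norm at most $C\tau_n^{-2}e^{-0.1N_n/p}\le Cp\,\tau_n^{-2}N_n^{-1}$ on $W^{j,p}$. On $C^{j,\gamma}$ its norm is at most $C\tau_n^{-2}e^{-0.3\gamma N_n}\le C\gamma^{-1}\tau_n^{-2}N_n^{-1}$. Lemmas \ref{Lop} and \ref{Lwall} give $|F_n|_{BMO}\le C\tau_n^{-2}N_n^{-1}$. Hence the series converges in norm, and $R$ is compact and of order zero with constant $C\,25^{-n_0}$. Its kernel is a locally finite sum away from $x=y=0$.

\medskip\noindent\textbf{Setup.} Let $c_n(t)=\langle\omega(t),e_n\rangle$. As long as only finitely many $c_n$ have been nonzero, $\omega$ solves \eqref{ER} with a smooth finite-rank operator. It is then smooth and vanishes near the vertical axis, so it can be continued for a short time with only finitely many nonzero $c_n$.

Write $\omega=q+\sum w_n$, where $q$ and $w_{n_0-1}$ are transported, and $w_n$ is produced by the force $c_nF_n$ for $n\ge n_0$. Put
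\[
a_{n_0}=\frac{2\tau_{n_0}}{\pi N_{n_0}}\int w_{n_0-1}(\rho,\rho)\,d\rho,\qquad
b_n=\frac{2\tau_n}{\pi N_n}\int w_n(\rho,\rho)\,d\rho,\qquad a_{n+1}=\frac{a_n+b_n}{200},
\]
where the layers are viewed as functions of $z$. Thus $a_n(t)$ is the speed, in stage $n$ units, produced by the layers before the $n$th. Let
\[P_n(t)=1.5N_{n_0}+\frac{N_n}{\tau_n}\int_0^ta_n\,dt,\]
and now let $t_n$ be the first time at which $P_n=1.5N_n$. Finally, set $X_n=1+\sum_{n_0\le j\le n}\tau_j^{1/4}\le1.1$ and $K_0=400\max\chi_A$. We assume that on $[0,t']$:
\begin{itemize}
\item[(H1)] The hypotheses of Lemma \ref{Lell} hold.
\item[(H2)] For $n\ge n_0$, $w_n=0$ until $t_n$. Afterwards it is supported at levels in $[0.99N_n,1.03N_n]$, and $-\tau_n^{-3/4}\le w_n\le K_0\tau_n^{-1}$. The layer $w_{n_0-1}$ is supported at levels in $[0.03N_{n_0},0.06N_{n_0}]$.
\item[(H3)] $X_n^{-1}\le a_n\le X_n$ for $t\ge t_n$.
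\end{itemize}
We will recover each hypothesis with room to spare.

During stage $j$, all the $P_n$ with $n>j$ coincide. In stage $j$ units they increase from $1.5$ to $150$, at speed $a_j+b_j\ge0.8$. Hence $t_{j+1}-t_j\le200\tau_j$ and $t'-t_j\le400\tau_j$. Statements (b) and (c) of Section \ref{S6} therefore remain true. As in Steps 2 and 3 there, we obtain the improved support statements in (H1) and (H2), and $a_{n_0}=1+O(N_{n_0}^{-1})$.

\medskip\noindent\textbf{The edge of $q$.} By \eqref{ell2} and (H2), during stage $j$ we have $\dot z_2\le C\tau_j^{-3/4}z_2$ wherever $z_2\ge1$. So over the whole evolution, $z_2$ can increase by at most a factor $1+o(1)$.

Let $B(t)$ be defined by $B(0)=\tau_{n_0}N_{n_0}$, with $B'=C_0N_j$ in stage $j<n$ and $B'=C_0N_n$ after $t_n$. Then $B\le C\tau_jN_j$ in stage $j<n$, and $B\le C\tau_nN_n$ always. Consider a particle on one of the curves $z_1=P_n\pm B$. Suppose that $z_2\ge1.03N_j$ if the time is in stage $j<n$, and that $0.1N_n\le z_2\le0.99N_n$ if it is after $t_n$. Then exactly the layers that define $a_n$ contribute to the integral in \eqref{ell2}. So $|\dot z_1-P_n'|<B'$ if $C_0$ is large. Such a particle cannot cross $P_n+B$ from below, or $P_n-B$ from above.

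Consider a particle that is within $O(1)$ of $\operatorname{supp}e_n$, in the $z$ variables, at some time. At all earlier times it had $z_2\ge0.19N_n$. By (c) its exposure is $O(n)$, so its level has always been $0.9N_n+O(n)$. No layer is present on it, and the preceding paragraph applies to it. By (b), it started where $\kappa(\zeta_1)\kappa(\zeta_2)=1$. It follows that $|c_n|\le C$, and that
\begin{equation}\label{switch}
c_n=0\ \text{ if }P_n\le(1.6-C\tau_n)N_n,\qquad c_n=1\ \text{ if }P_n\ge(1.6+C\tau_n)N_n .
\end{equation}
In the first case $\omega$ vanishes on a neighborhood of $\operatorname{supp}e_n$. By (H3), in stage $n$ units the switch from $0$ to $1$ begins after $s=0.05$, lasts $O(\tau_n)$, and is complete by $s=0.12$.

\medskip\noindent\textbf{The new layer.} We use stage $n$ units. For $s\ge0$ and $0.1\le m\le1.1$, the speed is at least $0.8$. On the support of $F_n$ it equals $a_n+O(\tau_n)$. So a particle crosses this support at most once, and its level changes by $O(1/N_n)$. By \eqref{switch} and (H3),
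\[-C\le w_n\le\frac{199\pi}{2\tau_n}X_n\,\chi_A(\sigma)+C ,\]
which improves (H2). A particle on the diagonal at a time $s\ge0.5$, with level in $[0.99,1.03]$, passed $\zeta_1=0.8$ after time $s-0.29>0.12$. On such a particle,
\[w_n\ge\frac{199\pi}{2\tau_nX_n}\,\chi_A(\sigma)-C .\]
Thus $b_n\le199X_n+C\tau_n$ always, and $b_n\ge199X_n^{-1}-C\tau_n$ for $s\ge0.5$. Therefore
\[X_n^{-1}-C\tau_n\le a_{n+1}\le X_n+C\tau_n\qquad\text{for }s\ge0.5 .\]
At $s=0.5$ we have $P_{n+1}/N_n\le1.5+0.5\cdot221<150$. So $t_{n+1}\ge t_n+0.5\tau_n$, and (H3) is improved at index $n+1$.

\medskip\noindent\textbf{The gradient.} As in Step 5, $|\nabla_zw_n|_{C^{1/2}}\le C\tau_n^{-1}N_n^{-1}$. A particle starting from $\operatorname{supp}\nabla_zq(0)$ has either $m\le0.02$ or $\zeta_1\ge1.5$, in stage $n_0$ units. In the first case, (b) and (c) bound its exposure.

In the second case, let $n$ be the first stage, if any, during which $z_2\le1.1N_n$ at some time. In each earlier stage $j$, the particle stays above the lower curve $P_{j+1}-B$. So $m(z)>1.1N_j$ and $|d(m)|\le1$ along it. From the end of stage $n$ on, it has $z_2\le1.2N_n$. By (c), its total exposure is at most $C$. Lemma \ref{Ltr} now gives $|\nabla_z\omega|_{C^{1/2}}=o(1)$, which improves (H1).

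\medskip\noindent\textbf{Conclusion.} The hypotheses hold for as long as the solution exists. Before $t_n$, only finitely many $c_j$ are nonzero. So the solution exists up to $T=\lim t_n$, and $0.5\tau_n\le t_{n+1}-t_n\le200\tau_n$. During stage $n$ we have $|\omega|\le C/\tau_n$ by (H2), and the layer $w_{n-1}$ has size at least $c/\tau_n$. This proves \eqref{rate}.\qed

\begin{thebibliography}{99}\small

\bibitem{BHI} R. Bianchini, L. E. Hientzsch and F. Iandoli, Strong ill-posedness in $L^\infty$ of the 2D Boussinesq equations in vorticity form and application to the 3D axisymmetric Euler equations, \emph{SIAM J. Math. Anal.} 56 (2024), 5915--5968.

\bibitem{CZ} X. Chen and Z. Zhang, Double exponential growth for the Euler equation on the whole plane, arXiv:2611.11705.

\bibitem{CV} P. Constantin and V. Vicol, Nonlinear maximum principles for dissipative linear nonlocal operators and applications, \emph{Geom. Funct. Anal.} 22 (2012), 1289--1321.

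\bibitem{CM} D. C\'ordoba and L. Mart\'inez-Zoroa, Blow-up for the incompressible 3D-Euler equations with uniform $C^{1,\frac12-\epsilon}\cap L^2$ force, arXiv:2309.08495.

\bibitem{CMZ} D. C\'ordoba, L. Mart\'inez-Zoroa and F. Zheng, Finite time singularities to the 3D incompressible Euler equations for solutions in $C^\infty(\RR^3\setminus\{0\})\cap C^{1,\alpha}\cap L^2$, \emph{Ann. PDE} 11 (2025), 19.

\bibitem{DK} H. Dong and S. Kim, Partial Schauder estimates for second-order elliptic and parabolic equations, \emph{Calc. Var. Partial Differential Equations} 40 (2011), 481--500.

\bibitem{E} T. M. Elgindi, Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\RR^3$, \emph{Ann. of Math.} 194 (2021), 647--727.

\bibitem{EJ} T. M. Elgindi and I.-J. Jeong, Symmetries and critical phenomena in fluids, \emph{Comm. Pure Appl. Math.} 73 (2020), 257--316.

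\bibitem{EM} T. M. Elgindi and N. Masmoudi, $L^\infty$ ill-posedness for a class of equations arising in hydrodynamics, \emph{Arch. Ration. Mech. Anal.} 235 (2020), 1979--2025.

\bibitem{ESK} T. M. Elgindi and K. R. Shikh Khalil, Strong ill-posedness in $L^\infty$ for the Riesz transform problem, arXiv:2207.04556.

\bibitem{KS} A. Kiselev and V. \v{S}ver\'ak, Small scale creation for solutions of the incompressible two-dimensional Euler equation, \emph{Ann. of Math.} 180 (2014), 1205--1220.

\bibitem{KT} A. Kiselev and C. Tan, Finite time blow up in the hyperbolic Boussinesq system, arXiv:1609.02468.

\bibitem{SK} K. R. Shikh Khalil, BMO vorticity strong ill-posedness for the 2d incompressible Euler equation, arXiv:2611.11950.

\bibitem{Ta1} T. Tao, Finite time blowup for an averaged three-dimensional Navier--Stokes equation, \emph{J. Amer. Math. Soc.} 29 (2016), 601--674.

\bibitem{Ta2} T. Tao, Finite time blowup for Lagrangian modifications of the three-dimensional Euler equation, arXiv:1606.08481.

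\bibitem{Wo} W. Wolibner, Un th\'eor\`eme sur l'existence du mouvement plan d'un fluide parfait, homog\`ene, incompressible, pendant un temps infiniment long, \emph{Math. Z.} 37 (1933), 698--726.

\bibitem{Y} V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, \emph{Zh. Vychisl. Mat. Mat. Fiz.} 3 (1963), 1032--1066.

\bibitem{Zh} H. Zhang, Angular concentration at vorticity maxima in two-dimensional resistive MHD, arXiv:2612.42614.

\bibitem{Zl} A. Zlato\v{s}, Maximal double-exponential growth for the Euler equation on the half-plane, arXiv:2507.04198.

\end{thebibliography}

\end{document}
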